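\documentclass[a4paper]{amsart}

\title[A short proof of Tannaka--Kre\u{\i}n duality]{A short proof of Tannaka--Kre\u{\i}n duality for Roelcke-precompact non-archimedean Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, bbm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbbm{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\M}{\mathcal{M}_G}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}_G}
\newcommand{\Sm}{\mathcal{S}_G}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\URep}{\mathbf{URep}}
\newcommand{\Hc}{\mathbf{H}}
\newcommand{\Pa}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ip}[1]{\langle #1\rangle}

\theoremstyle{plain}
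\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{maintheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\begin{abstract}
Let $G$ be a Roelcke-precompact non-archimedean Polish group. Barritault proved an automatic continuity theorem for the algebra spanned by the indicators of open cosets of $G$, identified the Tannaka monoid of $G$ with its Hilbert compactification, and recovered $G$ from its unitary representations. We give a short self-contained proof of these results, which uses neither model theory nor the classification of the representations of $G$. The coefficients of vectors with open stabilizer take finitely many values, and a character must send such a function to one of its values. The same observation gives direct proofs that the coset algebra is dense in the Hilbert algebra and that the Hilbert compactification is a monoid of partial automorphisms.
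\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Does one have to know the representations of a group in order to prove that they determine it? We show that for Roelcke-precompact non-archimedean Polish groups, a simple finiteness property of matrix coefficients is enough.

By a \textit{representation} of a topological group $G$ we mean a continuous unitary representation $\pi$ on a complex Hilbert space $\Hi_\pi$. Its \textit{matrix coefficients} are the functions
$$f^\pi_{\xi,\eta}\colon g\longmapsto \ip{\pi(g)\xi,\eta},\qquad \xi,\eta\in\Hi_\pi .$$
As $\pi$ varies they form an algebra $\B(G)$, whose uniform closure is a commutative C*-algebra $\Hilb(G)$. A \textit{character} of an algebra is a non-zero multiplicative linear functional, with no continuity assumed. The weak*-compact space $\Hc(G)$ of characters of $\Hilb(G)$ is the \textit{Hilbert compactification} of $G$.

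A compact group can be reconstructed in two classical ways. Kre\u{\i}n \cite{Krein} works with functionals on the algebra of finite dimensional coefficients, and the main step is to show that the positive ones are continuous. Tannaka \cite{Tannaka} works with families of operators, one for each representation, that respect the operations on representations. Accounts of both can be found in \cite[\S 30]{HR} and \cite{JS}.

Barritault \cite{Bar} extended both constructions to Polish groups that are \textit{non-archimedean} (open subgroups form a basis at the identity) and \textit{Roelcke-precompact}. For a non-archimedean group, the second condition says that every open subgroup $V$ satisfies $G=VFV$ for some finite set $F$. Automorphism groups of countable $\aleph_0$-categorical structures, such as $S_\infty$, are the standard examples.

Call \textit{open coset} a left translate of an open subgroup, and let $\A$ be the algebra spanned by the indicators of open cosets. Write $\Rep(G)$ for the category of finite sums of irreducible representations of $G$, and $\T(G)$ for the associated Tannaka monoid (Definition \ref{Tmonoid}). The duality of \cite{Bar} consists of three statements.

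\begin{maintheo}\label{A}
Let $G$ be a Roelcke-precompact non-archimedean Polish group. Every multiplicative linear functional on $\A$ is positive, and is continuous for the uniform norm.
\end{maintheo}

\begin{maintheo}\label{B}
For every such $G$, the monoid $\T(G)$ is compact, and there is a canonical isomorphism of semi-topological *-monoids $\Hc(G)\longrightarrow\T(G)$.
\end{maintheo}

\begin{maintheo}\label{C}
\leavevmode
\begin{enumerate}
\item For every such $G$, evaluation $\iota\colon G\longrightarrow\Hc(G)$ is an isomorphism of topological groups onto the group of invertible elements of $\Hc(G)$, and $\iota(g^{-1})=\iota(g)^*$.
\item Assigning to such a group its category of representations defines a full and faithful contravariant functor, the arrows between these categories being the admissible functors (Definition \ref{admissible}).
\end{enumerate}
\end{maintheo}

To our knowledge, the only proof of this duality in the literature is the original one. It obtains Theorem \ref{A} by turning a functional into a partial automorphism of a first-order structure, and then applying Neumann's lemma \cite{BBMN} and a result on algebraic closure from \cite{ET}. For Theorem \ref{B}, it relies twice on Tsankov's classification of the representations of $G$ \cite{Tsa}: to know that $\A$ is dense in $\Hilb(G)$, and to decompose tensor products, by way of induced representations and commensurators. Theorem \ref{C} is derived from the description of $\Hc(G)$ by partial automorphisms and from a Gel'fand--Raikov theorem.

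Our proof of the three theorems uses none of these tools. Theorem \ref{A} holds because a function with finite range is annihilated by a polynomial whose roots are its values. Since this argument has nothing to do with cosets, we may replace $\A$ by the algebra $\Sm$ of all coefficients of vectors with open stabilizer. This algebra is visibly dense, which removes the first use of the classification. The second is replaced by a count of double cosets. Apart from Gel'fand duality and elementary Hilbert space theory, we only quote the completeness of Polish groups in their two-sided uniformity. That fact is needed for Theorem \ref{C} alone: Theorem \ref{A} holds for every topological group, and Theorem \ref{B} does not require $G$ to be Polish.

The two descriptions of $\Hc(G)$ in terms of cosets are thus no longer steps towards the duality. As they are among the conclusions of \cite{Bar}, we prove them too, again without the classification. Here $\M$ is the set of open cosets of $G$.

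\begin{maintheo}\label{D}
Let $G$ be a Roelcke-precompact non-archimedean Polish group.
\begin{enumerate}
\item $\A$ is dense in $\Hilb(G)$, and restriction identifies $\Hc(G)$ with the space of characters of $\A$.
\item $\Hc(G)$ is canonically isomorphic to the semi-topological *-monoid $\Pa(\M)$ of partial automorphisms of $\M$ with algebraically closed domain.
\end{enumerate}
\end{maintheo}

Several of our ingredients are borrowed. Vectors with open stabilizer were used by Lieberman \cite{Lie}. Their density, and the invariance of their coefficients on double cosets, are the starting point of \cite{Tsa}. The passage between functionals and families of operators in section \ref{Tannaka} is the classical one \cite{HR,JS}, which \cite{Bar} also follows. The description of $\Hc(G)$ by partial automorphisms is originally due to Ben Yaacov, Ibarluc\'{\i}a and Tsankov \cite{BIT}, who deduce it from the classification. Our proof of density studies weak limits of the operators $\pi(g)$, in the spirit of \cite{Lie,Ols,Tsa} and of Host's idempotent theorem \cite{Host}. Its use of the equality case of the Cauchy--Schwarz inequality to recognize a coset is modelled on \cite[Th. 2.1]{IS}.

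Section \ref{Prelim} collects what we need about vectors with open stabilizer. Theorems \ref{A}, \ref{B} and \ref{C} are proved in sections \ref{Krein}, \ref{Tannaka} and \ref{Recons} respectively. Section \ref{Cosets}, on which nothing else depends, contains the proof of Theorem \ref{D}.

\section{Preliminaries}\label{Prelim}

From now on, $G$ is a Roelcke-precompact non-archimedean Polish group. We write $\Hom(\pi,\pi')$ for the space of bounded intertwining operators; these are the morphisms of our categories of representations. A set of vectors \textit{generates} a representation if its $G$-translates span a dense subspace. Sums and products of coefficients are given by
\begin{equation}\label{ops}
f^\pi_{\xi,\eta}+f^{\pi'}_{\xi',\eta'}=f^{\pi\oplus\pi'}_{\xi\oplus\xi',\,\eta\oplus\eta'},
\qquad
f^\pi_{\xi,\eta}\cdot f^{\pi'}_{\xi',\eta'}=f^{\pi\otimes\pi'}_{\xi\otimes\xi',\,\eta\otimes\eta'}.
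\end{equation}

\begin{defi}
A vector of a representation is \textit{smooth} if it is fixed by an open subgroup. We denote by $\Sm$ the set of coefficients $f^\pi_{\xi,\eta}$, where $\pi$ is any representation and $\xi,\eta$ are smooth.
\end{defi}

The smooth vectors of a representation form a $G$-invariant linear subspace, and $\Sm$ is a unital algebra by \eqref{ops}.

\begin{lem}\label{smooth}
\leavevmode
\begin{enumerate}
\item Smooth vectors are dense in every representation. Hence $\Sm$ is dense in $\Hilb(G)$.
\item Every function in $\Sm$ has finite range.
\item A representation lies in $\Rep(G)$ if and only if it is generated by finitely many smooth vectors.
\item $\Rep(G)$ is closed under tensor products.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For any subgroup $V$, the closed convex hull of $\pi(V)\xi$ has a unique element of least norm, which is therefore fixed by $V$. If $V$ is a small enough open subgroup, this hull lies within $\varepsilon$ of $\xi$. The second claim follows from $\|f^\pi_{\xi,\eta}\|_\infty\leqslant\|\xi\|\|\eta\|$.

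(2) If an open subgroup $V$ fixes $\xi$ and $\eta$, then $f^\pi_{\xi,\eta}$ is constant on each of the finitely many double cosets $VgV$.

(3) An irreducible representation has a non-zero smooth vector by (1), and this vector generates it. This gives one implication. Conversely, let $\xi_1,\dots,\xi_n$ generate $\pi$ and be fixed by an open subgroup $V$. Write $G=VFV$ with $F$ finite. An operator $h\in\Hom(\pi,\pi)$ is determined by the vectors $h\xi_i$, hence by the functions $g\mapsto\ip{h\xi_i,\pi(g)\xi_j}$. Since $V$ also fixes $h\xi_i$, these functions are determined by their values on $F$. Thus $\dim\Hom(\pi,\pi)\leqslant n^2|F|$.

In an orthogonal decomposition of $\pi$ into non-zero subrepresentations, the projections on the summands are linearly independent elements of $\Hom(\pi,\pi)$. So there is such a decomposition with a maximal, finite, number of summands. These summands are irreducible.

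(4) Let $(\xi_i)$ and $(\xi'_j)$ be finite generating families for $\pi$ and $\pi'$, fixed by an open subgroup $V$, and write $G=VFV$ with $F$ finite. Given $a,b\in G$, choose $v\in V$ and $g\in F$ with $a^{-1}b\in vgV$. Then
$$\pi(a)\xi_i\otimes\pi'(b)\xi'_j=(\pi\otimes\pi')(av)\big(\xi_i\otimes\pi'(g)\xi'_j\big).$$
Hence the finitely many smooth vectors $\xi_i\otimes\pi'(g)\xi'_j$, $g\in F$, generate $\pi\otimes\pi'$, and (3) applies.
\end{proof}

In the definition of $\Sm$ we may always take $\pi\in\Rep(G)$: pass to the subrepresentation generated by $\xi$ and $\eta$, and use Item 3.

We also recall the standard structure of $\Hc(G)$. Gel'fand duality identifies $\Hilb(G)$ with $C(\Hc(G))$. The evaluation map $\iota\colon G\to\Hc(G)$ is continuous, and its image is dense because only the zero function vanishes on it. For $\phi\in\Hc(G)$ and any representation $\pi$, the Riesz representation theorem gives a unique contraction $\pi(\phi)$ of $\Hi_\pi$ such that
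\begin{equation}\label{riesz}
\forall \xi,\eta\in\Hi_\pi,\quad \ip{\pi(\phi)\xi,\eta}=\phi(f^\pi_{\xi,\eta}).
\end{equation}
The product and the involution of $\Hc(G)$ are defined by
$$(\phi*\psi)(f)=\phi\big(g\mapsto\psi(f(g\,\cdot))\big),
\qquad
\phi^*(f)=\overline{\phi(f^*)},\quad\text{where } f^*(g)=\overline{f(g^{-1})}.$$
For $f=f^\pi_{\xi,\eta}$, the function $g\mapsto\psi(f(g\,\cdot))$ is $f^\pi_{\pi(\psi)\xi,\eta}$, and $f^*=f^\pi_{\eta,\xi}$. By uniform approximation the definitions therefore make sense on all of $\Hilb(G)$, and we have
\begin{equation}\label{hom}
\pi(\phi*\psi)=\pi(\phi)\pi(\psi),\qquad \pi(\phi^*)=\pi(\phi)^*,\qquad \pi(\iota(g))=\pi(g).
\end{equation}

\section{Kre\u{\i}n's approach: Automatic continuity}\label{Krein}

For functions with finite range, the analogue of Kre\u{\i}n's theorem is a purely algebraic fact.

\begin{lem}\label{value}
Let $\mathcal{D}$ be an algebra of complex functions on a set $X$. Assume that it contains the constants and that each of its elements has finite range. Then every character $\phi$ of $\mathcal{D}$ satisfies
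$$\forall f\in\mathcal{D},\quad \phi(f)\in f(X).$$
In particular $|\phi(f)|\leqslant\|f\|_\infty$, and $\phi(f)\geqslant0$ whenever $f\geqslant 0$.
\end{lem}

\begin{proof}
We have $\phi(1)=1$ and $\prod_{c\in f(X)}(f-c)=0$. Therefore $\prod_{c\in f(X)}(\phi(f)-c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The group $G$ is an open coset, and two open cosets intersect in an open coset or not at all. So $\A$ is an algebra as in Lemma \ref{value}. The lemma covers every multiplicative linear functional other than $0$, for which there is nothing to prove.
\end{proof}

By Items 1 and 2 of Lemma \ref{smooth}, the same lemma applies to the dense subalgebra $\Sm$ of $\Hilb(G)$. Extending by continuity, we get:

\begin{coro}\label{extend}
Every character of $\Sm$ is the restriction of a unique element of $\Hc(G)$.
\end{coro}

\section{Tannaka's approach: The monoid \texorpdfstring{$\T(G)$}{T(G)}}\label{Tannaka}

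The following definition, taken from \cite{Bar}, makes sense by Item 4 of Lemma \ref{smooth}. We write $\mathbf{1}$ for the trivial representation on $\C$.

\begin{defi}\label{Tmonoid}
The \textit{Tannaka monoid} $\T(G)$ consists of the families $u=(u_\pi)_{\pi\in\Rep(G)}$, with $u_\pi$ a bounded operator on $\Hi_\pi$, such that for all $\pi,\pi'\in\Rep(G)$ and $h\in\Hom(\pi,\pi')$:
$$h\,u_\pi=u_{\pi'}\,h,\qquad u_{\pi\otimes\pi'}=u_\pi\otimes u_{\pi'},\qquad u_{\mathbf 1}=\operatorname{Id}_\C .$$
Products and adjoints are taken coordinatewise. The topology is the coarsest one for which all the maps $u\mapsto\ip{u_\pi\xi,\eta}$ are continuous.
\end{defi}

Such a family is determined by its values on a set of representatives of the isomorphism classes, so we may treat $\T(G)$ as a set. It is a Hausdorff \textit{semi-topological *-monoid}: the product is separately continuous and the involution is continuous, as they are in the weak operator topology. Taking for $h$ the inclusions of the summands of $\pi\oplus\pi'$, we see that $u_{\pi\oplus\pi'}=u_\pi\oplus u_{\pi'}$.

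Here is the precise form of Theorem \ref{B}.

\begin{theo}\label{iso}
The map
$$\Psi\colon\Hc(G)\longrightarrow\T(G),\qquad \phi\longmapsto(\pi(\phi))_{\pi\in\Rep(G)}$$
is a homeomorphism and an isomorphism of *-monoids. It sends $\iota(g)$ to $(\pi(g))_\pi$.
\end{theo}

\begin{proof}
Let $\phi\in\Hc(G)$. The three conditions of Definition \ref{Tmonoid} for $\Psi(\phi)$ are obtained by applying $\phi$ to the identity $f^{\pi}_{\xi,h^*\eta}=f^{\pi'}_{h\xi,\eta}$, to the product formula in \eqref{ops}, and to the constant $1$. The map $\Psi$ is continuous by \eqref{riesz}. By \eqref{hom}, it preserves the unit, the product and the involution, and has the stated value at $\iota(g)$. It is injective because $\Psi(\phi)$ determines $\phi$ on the dense subalgebra $\Sm$. As $\Hc(G)$ is compact and $\T(G)$ is Hausdorff, only surjectivity is left.

Given $u\in\T(G)$, we define $\phi\colon\Sm\to\C$ by
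$$\phi(f^\pi_{\xi,\eta})=\ip{u_\pi\xi,\eta}\qquad\text{for $\pi\in\Rep(G)$ and $\xi,\eta\in\Hi_\pi$ smooth.}$$
To justify this, suppose first that $f^\pi_{\xi,\eta}=0$, and let $P$ be the orthogonal projection on the subrepresentation generated by $\xi$. Then $P\xi=\xi$, $P\eta=0$ and $P\in\Hom(\pi,\pi)$, so that
$$\ip{u_\pi\xi,\eta}=\ip{u_\pi P\xi,\eta}=\ip{u_\pi\xi,P\eta}=0 .$$
If $f^\pi_{\xi,\eta}=f^{\pi'}_{\xi',\eta'}$, we apply this to $\xi\oplus\xi'$ and $\eta\oplus(-\eta')$ and get $\ip{u_\pi\xi,\eta}=\ip{u_{\pi'}\xi',\eta'}$. Thus $\phi$ is well defined.

Since $u$ respects sums, tensor products and $\mathbf 1$, the formulas \eqref{ops} show that $\phi$ is a character of $\Sm$. By Corollary \ref{extend}, it extends to an element of $\Hc(G)$, still written $\phi$. For $\pi\in\Rep(G)$, we have $\ip{\pi(\phi)\xi,\eta}=\ip{u_\pi\xi,\eta}$ for all smooth $\xi,\eta$. Both operators are bounded and smooth vectors are dense, so $\pi(\phi)=u_\pi$. Hence $\Psi(\phi)=u$.
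\end{proof}

\section{Recovering \texorpdfstring{$G$}{G} and its morphisms}\label{Recons}

We now use that $G$ is Polish, through a standard fact: a Polish group is complete in its two-sided uniformity \cite[\S 1.2]{BK}. Consequently, it is closed in every Hausdorff topological group that contains it as a topological subgroup.

\begin{proof}[Proof of Theorem \ref{C}, Item 1]
By Theorem \ref{iso}, $\iota$ is a morphism of monoids and $\iota(g^{-1})=\iota(g)^*$. The indicator of an open coset $C=aV$ is the coefficient $g\mapsto\ip{\delta_{gV},\delta_{aV}}$ of $\ell^2(G/V)$, and $C$ is the preimage under $\iota$ of the open set $\{\phi:\phi(\1_C)\neq0\}$. Open cosets form a basis of the Hausdorff space $G$, so the continuous map $\iota$ is a homeomorphic embedding.

If $\phi\in\Hc(G)$ is invertible, each $\pi(\phi)$ is a contraction whose inverse is a contraction, that is, a unitary. Thus $\Psi$ embeds the group of invertible elements in a product of unitary groups. On a unitary group, the weak operator topology equals the strong one and is a group topology. So the invertible elements form a Hausdorff topological group. Its subgroup $\iota(G)$ is both dense and closed, hence is the whole group.
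\end{proof}

Write $\URep(\Gamma)$ for the category of all representations of a topological group $\Gamma$.

\begin{defi}\label{admissible}
Let $\mathcal{C}$ be either $\Rep(G)$ or $\URep(G)$. A functor $\Phi\colon\mathcal{C}\to\URep(\Gamma)$ is \textit{admissible} if it leaves the underlying Hilbert spaces and operators unchanged, and satisfies $\Phi(\mathbf 1)=\mathbf 1$ and $\Phi(\pi\otimes\pi')=\Phi(\pi)\otimes\Phi(\pi')$ for all $\pi,\pi'\in\mathcal{C}$.
\end{defi}

A continuous morphism $p\colon\Gamma\to G$ gives an admissible functor $\widetilde p\colon\pi\mapsto\pi\circ p$. Item 2 of Theorem \ref{C} says that $p\mapsto\widetilde p$ is a bijection. This holds with no assumption on $\Gamma$.

\begin{theo}\label{duality}
Let $\Gamma$ be a topological group and let $\mathcal{C}$ be either $\Rep(G)$ or $\URep(G)$. Every admissible functor $\Phi\colon\mathcal{C}\to\URep(\Gamma)$ equals $\widetilde p$ for a unique continuous morphism $p\colon\Gamma\to G$.
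\end{theo}

\begin{proof}
For $\gamma\in\Gamma$, admissibility says that the family $(\Phi(\pi)(\gamma))_{\pi\in\Rep(G)}$ satisfies the three conditions of Definition \ref{Tmonoid}. This defines a continuous morphism from $\Gamma$ to the invertible elements of $\T(G)$. By Theorem \ref{iso} and Item 1 of Theorem \ref{C}, there is a unique continuous morphism $p\colon\Gamma\to G$ such that $\Phi(\pi)=\pi\circ p$ for every $\pi\in\Rep(G)$.

If $\mathcal{C}=\URep(G)$, let $\pi$ be any representation. A smooth vector $\xi\in\Hi_\pi$ generates a subrepresentation $\sigma\in\Rep(G)$. The inclusion $\Hi_\sigma\to\Hi_\pi$ intertwines $\Phi(\sigma)=\sigma\circ p$ with $\Phi(\pi)$, so $\Phi(\pi)(\gamma)\xi=\pi(p(\gamma))\xi$ for all $\gamma$. By density of smooth vectors, $\Phi(\pi)=\pi\circ p$.
\end{proof}

\begin{rem}
In \cite[\S 4]{Bar}, admissible functors go from $\Rep(G)$ to $\Rep(\Gamma)$. Theorem \ref{duality} contains the assertion proved there, that each of them comes from a unique $p$. We allow a larger target because $\widetilde p$ does not always take its values in $\Rep(\Gamma)$: consider the restriction of $\ell^2(\N)\in\Rep(S_\infty)$ to the trivial group. To obtain a functor, one can either use $\URep$ throughout, or keep $\Rep$ and only retain the morphisms $p$ for which $\widetilde p$ preserves it. By Theorem \ref{duality}, both functors are full and faithful.
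\end{rem}

\section{Open cosets: Two more descriptions of \texorpdfstring{$\Hc(G)$}{H(G)}}\label{Cosets}

The duality is now established, and we turn to Theorem \ref{D}. The next proposition takes the place of the classification of representations.

\begin{prop}\label{separate}
Two elements of $\Hc(G)$ that agree on the indicators of open cosets are equal.
\end{prop}

\begin{proof}
Let $\phi,\psi$ be two such elements and let $\pi$ be a representation. By \eqref{riesz}, it suffices to show that $a=\pi(\phi)$ and $b=\pi(\psi)$ coincide. Fix a smooth vector $\xi\in\Hi_\pi$, and let $R$ be the range of $f^\pi_{\xi,\xi}$, a finite set. Lemma \ref{value}, applied to $\Sm$, gives
\begin{equation}\label{finite}
\forall\chi\in\Hc(G),\quad \ip{\pi(\chi)\xi,\xi}\in R .
\end{equation}

Let $\mu$ be the spectral measure of the positive contraction $a^*a$ at $\xi$. By \eqref{hom} and \eqref{finite}, the numbers
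$$\ip{(a^*a)^n\xi,\xi}=\int_{[0,1]}t^n\,d\mu(t),\qquad n\geqslant1,$$
all lie in $R$. They would decrease strictly if $\mu$ gave positive mass to $(0,1)$. So $\mu$ is carried by $\{0,1\}$, and they are all equal. The cases $n=1,2$ show that the vectors
$$\eta=a\xi\qquad\text{and}\qquad\zeta=a^*a\xi$$
have the same norm $r$.

Consider $f=f^\pi_{\zeta,\eta}$. We have $\phi(f)=\ip{\zeta,a^*\eta}=r^2$. Moreover $f(g)=\ip{a^*\pi(g)a^*a\,\xi,\xi}$, so $f$ has finite range, again by \eqref{hom} and \eqref{finite}. As $f$ is continuous, the set
$$C=\{g\in G: f(g)=r^2\}=\{g\in G:\pi(g)\zeta=\eta\}$$
is open; its two descriptions agree because $\|\zeta\|=\|\eta\|=r$. Choose a polynomial $Q$ that equals $1$ at $r^2$ and vanishes on the rest of the range of $f$. Then $\1_C=Q(f)$, so $\phi(\1_C)=Q(r^2)=1$. In particular $C$ is non-empty. It is thus a left translate of the stabilizer of $\zeta$, hence an open coset.

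The hypothesis now gives $\psi(\1_C)=1$. Applying $\psi$ to $f\1_C=r^2\1_C$, we obtain $\ip{\zeta,b^*\eta}=r^2$. Since $\|b^*\eta\|\leqslant r=\|\zeta\|$, this forces $b^*\eta=\zeta$, that is, $b^*a\xi=a^*a\xi$. Smooth vectors being dense, $b^*a=a^*a$. Exchanging $\phi$ and $\psi$ gives $a^*b=b^*b$. Therefore $(a-b)^*(a-b)=0$ and $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}, Item 1]
The algebra $\A$ is unital and closed under complex conjugation, and it separates the points of $\Hc(G)$ by Proposition \ref{separate}. It is dense by the Stone--Weierstrass theorem. By Theorem \ref{A}, each of its characters then extends uniquely to $\Hilb(G)$. So restriction is a continuous bijection from the compact space $\Hc(G)$ onto the Hausdorff space of characters of $\A$, and thus a homeomorphism.
\end{proof}

The group $G$ acts on $\M$ by left translation, with open stabilizers. Let $\Lambda$ be the resulting representation on $\ell^2(\M)$, and let $G_A$ denote the pointwise stabilizer of $A\subseteq\M$.

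\begin{defi}
A \textit{partial automorphism} of $\M$ is a partial map $\M\to\M$ whose finite restrictions all extend to elements of $G$. A set $D\subseteq\M$ is \textit{algebraically closed} if it contains every $x$ such that $G_A\cdot x$ is finite for some finite $A\subseteq D$. The set of partial automorphisms with algebraically closed domain is denoted by $\Pa(\M)$. Its operations are composition and inversion of partial maps. Identifying maps with their graphs, we give it the topology induced by $\{0,1\}^{\M\times\M}$.
\end{defi}

This agrees with \cite{Bar}. Indeed, when the $G$-orbits on the finite powers of $\M$ are named by relations, our partial automorphisms are the isomorphisms between substructures. The topology is that of pointwise convergence in the one-point compactification of $\M$, with $\infty$ standing for ``undefined''.

\begin{proof}[Proof of Theorem \ref{D}, Item 2]
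For $x,y\in\M$, the coefficient $e_{x,y}=f^\Lambda_{\delta_x,\delta_y}$ is the indicator of $\{g:gx=y\}$. A character takes the value $0$ or $1$ on it. Hence, for $\phi\in\Hc(G)$, the operator $\Lambda(\phi)$ is given by the matrix of the relation
$$s_\phi=\{(x,y):\phi(e_{x,y})=1\}.$$
The map $\phi\mapsto s_\phi$ is continuous and sends $\iota(g)$ to the graph of $g$. It is injective by Proposition \ref{separate}, since $\1_{aV}=e_{V,aV}$. It is therefore a homeomorphism onto the closure $\overline G$ of $G$ in $\{0,1\}^{\M\times\M}$. For matrices of partial bijections, product and adjoint correspond to composition and inversion. In view of \eqref{hom}, it only remains to check that $\overline G=\Pa(\M)$.

Let $s\in\overline G$. On each finite set of pairs, $s$ agrees with the graph of an element of $G$, so $s$ is a partial automorphism. Suppose that $A\subseteq\dom(s)$ and $G_A\cdot x$ are finite. Pick $g_0\in G$ extending $s_{|A}$ and put $Y=g_0G_A\cdot x$. Pick $g\in G$ whose graph agrees with $s$ on the finite set of pairs $s_{|A}\cup(\{x\}\times Y)$. Then $g\in g_0G_A$, so $gx\in Y$, and hence $(x,gx)\in s$. Thus $\dom(s)$ is algebraically closed.

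Conversely, let $s\in\Pa(\M)$ and let $E\subseteq\M$ be finite. Put $A=E\cap\dom(s)$ and $B=E\setminus A$, and pick $g_0\in G$ extending $s_{|A}$. Every point of $B$ has an infinite $G_A$-orbit. We claim that
$$hB\cap g_0^{-1}E=\emptyset\quad\text{for some }h\in G_A .$$
This is Neumann's lemma \cite{BBMN}, of which we include the folklore Hilbert space proof. As in Item 1 of Lemma \ref{smooth}, the closed convex hull of $\Lambda(G_A)\1_B$ contains a $G_A$-fixed vector. That vector is square-summable and supported on infinite orbits, so it is $0$. Hence the integers $|hB\cap g_0^{-1}E|=\ip{\Lambda(h)\1_B,\1_{g_0^{-1}E}}$, for $h\in G_A$, cannot all be at least $1$, which proves the claim.

Now $g_0h$ coincides with $s$ on $A$ and sends $B$ outside $E$, so its graph agrees with $s$ on $E\times E$. As $E$ was arbitrary, $s\in\overline G$.
\end{proof}

\begin{thebibliography}{BBMN76}

\bibitem[Bar24]{Bar}
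R.~Barritault, \emph{Tannaka--Kre\u{\i}n duality for Roelcke-precompact non-archimedean Polish groups}, arXiv:2403.20077, 2024.

\bibitem[BK96]{BK}
H.~Becker and A.~S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser., vol.~232, Cambridge University Press, 1996.

\bibitem[BIT18]{BIT}
I.~Ben~Yaacov, T.~Ibarluc\'{\i}a, and T.~Tsankov, \emph{Eberlein oligomorphic groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2181--2209.

\bibitem[BBMN76]{BBMN}
B.~J. Birch, R.~G. Burns, S.~Oates Macdonald, and P.~M. Neumann, \emph{On the orbit-sizes of permutation groups containing elements separating finite subsets}, Bull. Austral. Math. Soc. \textbf{14} (1976), 7--10.

\bibitem[ET16]{ET}
D.~M. Evans and T.~Tsankov, \emph{Free actions of free groups on countable structures and property (T)}, Fund. Math. \textbf{232} (2016), 49--63.

\bibitem[HR70]{HR}
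E.~Hewitt and K.~A. Ross, \emph{Abstract harmonic analysis, Vol.~II}, Springer, 1970.

\bibitem[Hos86]{Host}
B.~Host, \emph{Le th\'eor\`eme des idempotents dans $B(G)$}, Bull. Soc. Math. France \textbf{114} (1986), 215--223.

\bibitem[IS05]{IS}
M.~Ilie and N.~Spronk, \emph{Completely bounded homomorphisms of the Fourier algebras}, J. Funct. Anal. \textbf{225} (2005), 480--499.

\bibitem[JS91]{JS}
A.~Joyal and R.~Street, \emph{An introduction to Tannaka duality and quantum groups}, Category theory (Como, 1990), Lecture Notes in Math., vol.~1488, Springer, 1991.

\bibitem[Kre41]{Krein}
M.~G. Kre\u{\i}n, \emph{On positive functionals on almost periodic functions}, C. R. (Doklady) Acad. Sci. URSS \textbf{30} (1941), 9--12.

\bibitem[Lie72]{Lie}
A.~Lieberman, \emph{The structure of certain unitary representations of infinite symmetric groups}, Trans. Amer. Math. Soc. \textbf{164} (1972), 189--198.

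\bibitem[Ols91]{Ols}
G.~I. Olshanski, \emph{On semigroups related to infinite-dimensional groups}, Topics in representation theory, Adv. Soviet Math., vol.~2, Amer. Math. Soc., 1991, pp.~67--101.

\bibitem[Tan39]{Tannaka}
T.~Tannaka, \emph{\"Uber den Dualit\"atssatz der nichtkommutativen topologischen Gruppen}, T\^ohoku Math. J. \textbf{45} (1939), 1--12.

\bibitem[Tsa12]{Tsa}
T.~Tsankov, \emph{Unitary representations of oligomorphic groups}, Geom. Funct. Anal. \textbf{22} (2012), 528--555.

\end{thebibliography}

\end{document}
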